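\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ACAo}{\mathbf{ACA}_0}
\newcommand{\ATRo}{\mathbf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\mbox{-}\mathbf{CA}_0}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\LPP}{\mathsf{LPP}}
\newcommand{\IR}{\mathsf{IR}}
\newcommand{\CNN}{\mathsf{C}_{\omega^\omega}}
\newcommand{\rfn}{\mathrm{rfn}}
\newcommand{\Lt}{\mathcal{L}_2}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\KB}{\mathrm{KB}}
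\newcommand{\CK}{\mathrm{CK}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\emp}{\langle\rangle}
\newenvironment{problem}[1]
  {\begin{quote}\fbox{#1}\begin{description}}
  {\end{description}\end{quote}}

\title{Searching problems up to\\ the second admissible ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suzuki and Yokoyama introduced the $\omega$-model reflection $\sP^{\rfn}$ of a Weihrauch problem $\sP$. We iterate this operator along $\Pi^1_1$ well-founded relations. We show that the relation $\sP^{\rfn}\leq_W\sQ$ on arithmetical problems is well-founded, of height exactly $\omega_2^{\CK}$. Its height on the problems provable in a sound extension of $\ATRo$ is the proof-theoretic ordinal of that theory relative to $\Omega=\omega_1^{\CK}$; for $\ATRo$ this is $\Gamma_{\Omega+1}$. The existence of the iterates is equivalent to $\PCA$, and autonomous iteration yields exactly the $\Pi^1_2$ theorems of $\PCA$. Finally, the relativized leftmost path principles are interleaved with the iterates of length below $\varepsilon_{\Omega+1}$, taken relative to the input.
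\end{abstract}

\section{Introduction}

This paper determines the length of the hierarchy of searching problems that passes through arithmetical transfinite recursion, and locates the known problems in it.

Many theorems with impredicative proofs have the form $\forall X(\theta(X)\to\exists Y\,\eta(X,Y))$ with $\theta$ and $\eta$ arithmetical. No true statement of this form implies $\PCA$, so the big five systems do not suffice to measure them. Such a statement can also be read as the task of finding $Y$ from $X$, and is then called an \emph{arithmetical problem}. In the Weihrauch degrees, all arithmetical problems lie strictly below closed choice on Baire space $\CNN$. The degrees around $\ATRo$ were first studied by Kihara, Marcone and Pauly \cite{KMP} and by Goh \cite{Goh}. Goh's problem $\ATR_2$ asks for a jump hierarchy along a given linear order or a descending sequence in it.

Suzuki and Yokoyama \cite{SY} gave two ways of going higher. One is the $\omega$-model reflection $\sP^{\rfn}$, which asks for an $\omega$-model closed under $\sP$ and is always strictly harder than an arithmetical $\sP$. The other is the sequence of relativized leftmost path principles $\Delta^0_k\LPP$ of Towsner \cite{Tow}. They proved that $\Delta^0_{k+2}\LPP$ lies above all finite iterates of reflection over $\Delta^0_k\LPP$. This raises three questions. How far can reflection be iterated? How many iterations are the leftmost path principles worth? How much of the strength of a theory is visible in the Weihrauch degrees of its theorems?

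Write $\sP\ll\sQ$ for $\sP^{\rfn}\leq_W\sQ$, and $\Omega$ for $\omega_1^{\CK}$. We prove the following.
\begin{enumerate}
\item The relation $\ll$ on arithmetical problems is well-founded, and its height is $\omega_2^{\CK}$, the least admissible ordinal above $\Omega$ (Theorem \ref{thm:height}). So every arithmetical problem has an ordinal rank that depends only on its Weihrauch degree.
\item For a $\Pi^1_2$-sound theory $\bT\supseteq\ATRo$, the supremum of the ranks of the problems provable in $\bT$ is the proof-theoretic ordinal of $\bT$ relative to $\Omega$ (Theorem \ref{thm:ordinal}). For $\ATRo$ it is $\Gamma_{\Omega+1}$.
\item $\PCA$ is equivalent to the assertion that reflection can be iterated along every well-founded $\Pi^1_1$ relation. Its $\Pi^1_2$ theorems are exactly those reached from $\ACAo$ by iterating along relations already proved well-founded (Theorems \ref{thm:axiom} and \ref{thm:rule}).
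\item The problems $\Delta^0_k\LPP$ are interleaved, under Weihrauch reducibility, with the iterates of reflection along the standard notations below $\varepsilon_{\Omega+1}$, relativized to the input (Theorem \ref{thm:lpp}).
\end{enumerate}

All four results use one construction. At level $a$ of a relation $\prec$, the solver is given $b$ and must produce either a model of level $b$ or a witness to $b\not\prec a$. This is an arithmetical problem whenever $\prec$ is $\Pi^1_1$. Well-founded $\Pi^1_1$ relations can be much longer than computable ones.

The closest earlier work is due to Pakhomov and Walsh. In \cite{PW1} they showed that syntactic $\Pi^1_1$ reflection is well-founded on sound theories, and that the resulting rank is the proof-theoretic ordinal for theories that are strong enough. Our second result is modelled on theirs, but $\ll$ is defined without reference to proofs, and its ranks go beyond $\Omega$. In \cite{PW2} they iterated $\omega$-model reflection along well-orders, which can be done in $\ATRo$, and they introduced the relative proof-theoretic ordinals used below.

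The third result is related to the characterizations of $\PCA$ by dilators due to Freund \cite{Fre} and to Aguilera, Pakhomov and Weiermann \cite{APW}. A different description of the $\Pi^1_2$ theorems of $\PCA$ was given by Suzuki and Yokoyama \cite{SY2}; see also \cite{FKM}. The fourth result is an analogue of Schmerl's theorem \cite{Sch}, which measures Peano arithmetic by $\varepsilon_0$ iterations of consistency. Pakhomov has described in lectures a version of Schmerl's theorem for Kripke--Platek set theory, with syntactic reflection. The appearance of $\varepsilon_{\Omega+1}$ also agrees with the known connection between leftmost path principles and bar induction \cite{Tow,Suz}. The opposite question of inverting $\omega$-model reflection is studied by Ichikawa \cite{Ich}. Other borrowed arguments are credited where they occur.

\subsection*{Structure of this paper}

Section 2 fixes notation and recalls what we need from \cite{SY}. In Section 3, we define the transfinite iterates of reflection. In Section 4, we compute the height of $\ll$, and in Section 5 its height on the problems provable in a theory. Section 6 treats $\PCA$, and Section 7 the leftmost path principles. Section 8 lists some questions.

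\section{Preliminaries}

\subsection{Trees and orders}

Our reference for second-order arithmetic is \cite{Sim}. We write $\KB(T)$ for the Kleene--Brouwer ordering of a tree $T\subseteq\omega^{<\omega}$. Provably in $\ACAo$, it is a well-order if and only if $T$ has no path.

Let $T^X_e$ be the tree of all $\sigma$ such that the $e$-th machine with oracle $X\oplus\sigma$ does not halt within $|\sigma|$ steps. We omit $X$ when it is empty. We use the following standard normal forms; see \cite[V.1.4, V.5.4]{Sim}.

\begin{lemma}\label{lem:nf}
\begin{enumerate}
\item For each $\Pi^1_1$ formula $\varphi(n,X)$ there is a primitive recursive $p$ such that $\ACAo$ proves: $\varphi(n,X)$ holds if and only if $T^X_{p(n)}$ has no path.
\item For each arithmetical $\eta(X,Y)$ there are $e$ and $c$ with the following properties. Every path of $T^X_e$ computes some $Y$ with $\eta(X,Y)$. Whenever $\eta(X,Y)$ holds, $(X\oplus Y)^{(c)}$ computes a path of $T^X_e$.
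\item If a tree $V^X$ is uniformly computable from $X$, then there is $e$ such that, for all $X$, the tree $T^X_e$ includes $V^X$ and has the same paths.
\end{enumerate}
\end{lemma}

\begin{definition}
Put $L^X_e=\KB(T^X_e)$, and let $S^X$ be the ordered sum $L^X_0+L^X_1+\cdots$. Let $S^X_{\wf}$ be the suborder made up of the summands for which $T^X_e$ has no path.
\end{definition}

The order $S^X$ is computable from $X$. The suborder $S^X_{\wf}$ is $\Pi^1_1$ in $X$ and has order type $\omega_1^X$. A descending sequence in $S^X$ eventually stays in one summand, so $\ACAo$ proves that $S^X_{\wf}$ contains no descending sequence.

We will also need finite approximations to the hyperjump. For $g\in\omega^\omega$ put $g_e(n)=g(\langle e,n\rangle)$, where the pairing function is increasing in $n$.

\begin{definition}[Attempts]
We say that $g$ \emph{accepts} $e$ if $g_e(0)=0$, and that it \emph{rejects} $e$ otherwise. We call $g$ an \emph{attempt for $X$} if $\langle g_e(1),g_e(2),\dots\rangle$ is a path of $T^X_e$ for each rejected $e$. Let $U^X$ be the $X$-computable tree of finite sequences that do not violate this condition. A node of $U^X$ accepts or rejects finitely many indices. An attempt or a node is \emph{honest} if $T^X_e$ has no path for each $e$ that it accepts.
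\end{definition}

Honesty is a $\Pi^1_1$ property. An honest attempt accepts exactly the indices of the well-founded trees $T^X_e$.

\subsection{Weihrauch problems and $\omega$-model reflection}

A \emph{problem} assigns a nonempty set of outputs to each of its inputs. We write $\sP\leq_W\sQ$ if there are Turing functionals $\Phi,\Psi$ such that, for each input $X$ of $\sP$, the set $\Phi(X)$ is an input of $\sQ$ and $\Psi(X,Y)\in\sP(X)$ for all $Y\in\sQ(\Phi(X))$. An \emph{arithmetical problem} $\sP$ is a problem together with arithmetical formulas $\theta(X)$ and $\eta(X,Y)$ that define its inputs and outputs. We write $\Lt(\sP)$ for the true sentence $\forall X(\theta(X)\to\exists Y\,\eta(X,Y))$.

By a \emph{model} we always mean an effective $\omega$-model of $\ACAo$ in the sense of \cite{SY}. This is a sequence $M=\langle M_i\rangle_i$ listing a Turing ideal closed under jumps, together with functions that give indices for $M_i'$ and $M_i\oplus M_j$. Being a model is an arithmetical property. For each formula $\varphi$, we read $M\models\varphi$ as the arithmetical formula obtained by letting the set quantifiers range over the $M_i$.

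The following facts are provable in $\ACAo$, separately for each formula involved. Every coded Turing ideal closed under jumps can be made into a model. Every model satisfies the theorems of $\ACAo$. Arithmetical formulas are absolute for models, $\Sigma^1_1$ formulas persist upwards, and $\Pi^1_1$ formulas persist downwards.

\begin{definition}[\cite{SY}]
The $\omega$-model reflection of a problem $\sP$ is the following problem.
\begin{problem}{$\sP^{\rfn}$}
\item[\sf Input] A set $X$.
\item[\sf Output] A model $M$, with an index for $X$ in $M$, such that every input of $\sP$ in $M$ has an output in $M$.
\end{problem}
\end{definition}

\begin{lemma}[{\cite[Sections 2 and 4]{SY}}]\label{lem:SY}
If $\sP\leq_W\sQ$, then $\sP^{\rfn}\leq_W\sQ^{\rfn}$. For arithmetical $\sP$ and $\sQ$, the following also hold.
\begin{enumerate}
\item $\sP^{\rfn}$ is arithmetical, and $\sP\leq_W\sP^{\rfn}<_W\CNN$.
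\item If $\sP\leq_W\sQ$, then every model satisfying $\Lt(\sQ)$ satisfies $\Lt(\sP)$.
\item If a model $M$ contains an output for the input $M_i$ of $\sP$, then such an output can be computed uniformly from $M$ and $i$.
\end{enumerate}
\end{lemma}

The reason for (3) is that $M$ decides any fixed arithmetical formula about its members.

\subsection{Self-reference}

By the normal form theorem and the recursion theorem, there is a $\Pi^1_2$ formula $\pi(e,a,X)$ with the following property. For every $\Pi^1_2$ formula $\psi(e,a,X)$ there is a numeral $e$ such that
\[
\ACAo\vdash\forall a,X\,(\pi(e,a,X)\leftrightarrow\psi(e,a,X)).
\]
The same holds with $\Sigma^1_1$ in place of $\Pi^1_2$. We abbreviate $\pi(e,0,\varnothing)$ to $\pi(e)$.

We need Friedman's $\omega$-model incompleteness theorem \cite[VIII.5.6]{Sim} with a parameter and inside $\ACAo$. The argument below is the one that Jech \cite{Jech} gave for set theory.

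\begin{lemma}\label{lem:inc}
Let $\theta(X)$ be a formula. Call a model \emph{good} if it contains $X$ and satisfies $\theta(X)$. Then $\ACAo$ proves: if there is a good model, then some good model contains no good model.
\end{lemma}
\begin{proof}
Choose a $\Sigma^1_1$ formula $G(X)$ that is provably equivalent to ``some good model satisfies $\lnot G(X)$''. The equivalence holds in every model. So any good model either satisfies $\lnot G(X)$ or contains a good model that does.

Let $N$ be a good model satisfying $\lnot G(X)$, and suppose that $N'\in N$ is good. If $N'\models\lnot G(X)$, then $N\models G(X)$ by the equivalence. If $N'\models G(X)$, then $N\models G(X)$ by upward persistence. Both cases are impossible.
\end{proof}

\section{Transfinite iteration of reflection}

In this section, we define the iterates that are used in the rest of the paper.

A \emph{$\Pi^1_1$ relation} is a $\Pi^1_1$ formula $b\prec^X a$ whose free variables are among the number variables $b,a$ and the set variable $X$. It is \emph{parameter-free} if $X$ does not occur. By Lemma \ref{lem:nf}, we fix trees $T^X_{b,a}$ such that $b\prec^X a$ is equivalent to the well-foundedness of $T^X_{b,a}$. Let $\WF(\prec^X)$ be the $\Pi^1_2$ formula saying that no $f$ satisfies $\forall n\,f(n+1)\prec^X f(n)$.

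\begin{definition}
For a $\Pi^1_1$ relation $\prec$, let $I_\prec(X,a)$ be a $\Pi^1_2$ formula such that $\ACAo$ proves
\begin{equation}\label{eq:fix}
I_\prec(X,a)\ \leftrightarrow\ \forall b\,\forall Y\bigl(b\prec^X a\to\exists M\,(X,Y\in M\land M\models I_\prec(X,b))\bigr).
\end{equation}
Here $M$ ranges over models.
\end{definition}

Such a formula exists because the right-hand side of \eqref{eq:fix} is $\Pi^1_2$ when $\pi(e,b,X)$ is written in place of $I_\prec(X,b)$. The corresponding task of \emph{iterated reflection} is the following.

\begin{problem}{$\IR_\prec$}
\item[\sf Input] Sets $X,Y$ and numbers $a,b$.
\item[\sf Output] Either a path of $T^X_{b,a}$, or a model $M\models I_\prec(X,b)$ with indices for $X$ and $Y$ in $M$.
\end{problem}

For a finite set $X$ and a number $a$, let $\IR_\prec[X,a]$ be the same task with $X$ and $a$ fixed. Over $\ACAo$, its totality is equivalent to $I_\prec(X,a)$.

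\begin{lemma}\label{lem:iter}
Suppose that $\prec^X$ is well-founded. Then $I_\prec(X,a)$ is true for every $a$. If $X$ is finite, then each $\IR_\prec[X,a]$ is an arithmetical problem, and
\[
b\prec^X a\quad\text{implies}\quad(\IR_\prec[X,b])^{\rfn}\leq_W\IR_\prec[X,a].
\]
\end{lemma}
\begin{proof}
A true statement about $X$ holds in some model containing $X$ and any given $Y$, by the L\"owenheim--Skolem theorem. So the first claim follows from \eqref{eq:fix} by induction along $\prec^X$. The condition on outputs is arithmetical.

Suppose that $b\prec^X a$. Given $Y$, apply $\IR_\prec[X,a]$ to $Y$ and $b$. The tree $T^X_{b,a}$ has no path, so the output is a model $M\ni Y$ satisfying $I_\prec(X,b)$. By \eqref{eq:fix} inside $M$, every input of $\IR_\prec[X,b]$ in $M$ has an output in $M$.
\end{proof}

\begin{remark}
As with Turing's progressions of theories, the iterates depend on the formula that defines the relation. The rank introduced in the next section involves no such choice.
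\end{remark}

\section{The height of the arithmetical problems}

\begin{definition}
For arithmetical problems $\sP$ and $\sQ$, we write $\sP\ll\sQ$ if $\sP^{\rfn}\leq_W\sQ$.
\end{definition}

By Lemma \ref{lem:SY}, this relation is transitive and depends only on Weihrauch degrees. For each arithmetical problem $\sP$, fix a number $e_{\sP}$ such that $\ACAo\vdash\Lt(\sP)\leftrightarrow\pi(e_{\sP})$.

\begin{lemma}\label{lem:upper}
Let $\sP\ll\sQ$. There is a parameter-free $\Pi^1_1$ relation $\prec$ such that
\begin{enumerate}
\item $\ACAo+\Lt(\sQ)$ proves $\WF(\prec)$;
\item if $\sP_1\ll\sP_2$, and $\sP_2=\sP$ or $\sP_2\ll\sP$, then $e_{\sP_1}\prec e_{\sP_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $i\lhd j$ for the $\Pi^1_1$ statement that every model satisfying $\pi(j)$ also satisfies $\forall Y\exists N\,(Y\in N\land N\models\pi(i))$. By Lemma \ref{lem:SY}(2), $\sP_1\ll\sP_2$ implies $e_{\sP_1}\lhd e_{\sP_2}$.

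Fix functionals that reduce $\sP^{\rfn}$ to $\sQ$, and let $\gamma$ be the true $\Pi^1_1$ sentence saying that they do so. Define
\[
i\prec j\quad\Longleftrightarrow\quad\gamma\ \land\ i\lhd j\ \land\ (j=e_{\sP}\lor j\lhd e_{\sP}).
\]
Then (2) holds.

For (1), we reason in $\ACAo+\Lt(\sQ)$. Suppose that $f$ is a $\prec$-descending sequence. Call a model good if it contains $f$ and satisfies $\exists n\,\pi(f(n))$. Since $f(n+1)\lhd f(n)$ for all $n$, every good model contains a good model.

Since $f(1)\prec f(0)$, the sentence $\gamma$ holds. Together with $\Lt(\sQ)$, it gives a model $M\ni f$ satisfying $\pi(e_{\sP})$. If $f(0)=e_{\sP}$, then $M$ is good. If $f(0)\lhd e_{\sP}$, then $M$ contains a good model. This contradicts Lemma \ref{lem:inc}.
\end{proof}

The lemma applies to every arithmetical $\sP$, with $\sQ=\sP^{\rfn}$. Since $\Lt(\sQ)$ is true, it shows that $\ll$ is well-founded.

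\begin{definition}
The \emph{rank} of an arithmetical problem $\sQ$ is $|\sQ|=\sup\{|\sP|+1:\sP\ll\sQ\}$.
\end{definition}

Recall that $\omega_2^{\CK}$ is the least ordinal that is not computable from Kleene's $\mathcal{O}$. The next lemma is classical; see \cite{Gos}. We include a short proof.

\begin{lemma}\label{lem:long}
For every $\alpha<\omega_2^{\CK}$ there is a parameter-free $\Pi^1_1$ relation that well-orders its field in type at least $\alpha$.
\end{lemma}
\begin{proof}
The set $H=\{e:T_e\text{ has no path}\}$ is Turing equivalent to $\mathcal{O}$. Let $\Phi^H$ be a well-order of type $\alpha$. Consider the pairs $(\sigma,d)$ in which $\sigma$ is an honest node of $U$ and $d$ is a finite sequence that $\Phi$ verifies to be descending. In this verification, $\Phi$ may query only indices that $\sigma$ accepts or rejects, and the queries are answered accordingly. Put $(\sigma',d')\prec(\sigma,d)$ if both coordinates are properly extended. This is a $\Pi^1_1$ relation.

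A $\prec$-descending sequence would give an honest attempt, which accepts exactly the members of $H$, and a descending sequence in $\Phi^H$. So $\prec$ is well-founded.

Fix an honest attempt $g$. By induction on the last entry of $d$, a pair $(\sigma,d)$ with $\sigma\subset g$ has $\prec$-rank at least the position of that entry in $\Phi^H$. Hence $(\emp,\emp)$ has rank at least $\alpha$. The Kleene--Brouwer ordering of the tree of finite $\prec$-descending sequences is as required.
\end{proof}

\begin{theorem}\label{thm:height}
The relation $\ll$ is well-founded, and the ranks of the arithmetical problems are exactly the ordinals below $\omega_2^{\CK}$. Moreover, for every $\alpha<\omega_2^{\CK}$ there are arithmetical problems $\langle\sP_\xi\rangle_{\xi<\alpha}$ such that $\sP_\xi^{\rfn}\leq_W\sP_\zeta$ whenever $\xi<\zeta<\alpha$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:upper}, $|\sP|$ is at most the rank of $e_{\sP}$ in a well-founded $\Pi^1_1$ relation. That relation is computable from $\mathcal{O}$, so $|\sP|<\omega_2^{\CK}$. The chains are given by Lemmas \ref{lem:iter} and \ref{lem:long}, and they satisfy $|\sP_\xi|\geq\xi$. Finally, the ranks in a well-founded relation form an initial segment of the ordinals.
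\end{proof}

\begin{remark}
The last question of \cite{SY} asks whether $\sP\equiv_W\sP^{\rfn}$ is possible when $\sP$ has a $\Pi^1_1$ domain and an arithmetical condition on outputs. It is not. If $\Phi$ were the forward functional of a reduction $\sP^{\rfn}\leq_W\sP$, then $\sQ=\sP\circ\Phi$ would be arithmetical, and $\sQ^{\rfn}\leq_W\sP^{\rfn}\leq_W\sQ$.
\end{remark}

\section{Ranks and proof-theoretic ordinals}

In this section, $\bT$ is any theory extending $\ATRo$ whose $\Pi^1_2$ theorems are true. We compare three ordinals attached to $\bT$.

\begin{definition}
\begin{enumerate}
\item $h(\bT)$ is the supremum of the ranks $|\sP|$ of the arithmetical problems with $\bT\vdash\Lt(\sP)$.
\item $o(\bT)$ is the supremum of the ranks of the elements of the parameter-free $\Pi^1_1$ relations $\prec$ with $\bT\vdash\WF(\prec)$.
\item For a countable ordinal $\alpha$, $D_{\bT}(\alpha)$ is the supremum of the order types of the linear orders $\Phi(W,Z)$. Here $W$ is a well-order of type $\alpha$, $Z$ is any set, and $\Phi$ is an arithmetical operator such that
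\[
\bT\vdash\forall W,Z\,(\WO(W)\to\WO(\Phi(W,Z))).
\]
\end{enumerate}
\end{definition}

Thus $D_{\bT}(\alpha)$ is the proof-theoretic ordinal of $\bT+\WO(W)$, with set parameters allowed. Pakhomov and Walsh \cite{PW2} call $D_{\bT}$ the proof-theoretic dilator of $\bT$. Note that the supremum $o(\bT)$ is not attained, since a top element can be added to any relation.

The main step is to show that $\bT$ can iterate reflection as far as it can prove well-foundedness. The induction in Lemma \ref{lem:iter} is on a $\Pi^1_2$ formula and need not be available in $\bT$. We avoid it by changing the definition of the relation, so that the relation stops growing as soon as the iteration fails. The idea comes from slow consistency \cite{FRW}.

\begin{lemma}\label{lem:slow}
Let $\prec$ be a parameter-free $\Pi^1_1$ relation with $\bT\vdash\WF(\prec)$. Then there are a $\Pi^1_1$ relation $\sqsubset$ and a finite set $X$ such that $\sqsubset^X$ and $\prec$ hold of the same pairs, and $\bT\vdash\forall a\,I_\sqsubset(X,a)$.
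\end{lemma}
\begin{proof}
Put $L_{b,a}=\KB(T_{b,a})$, so that $b\prec a$ is equivalent to $\WO(L_{b,a})$. Fix linear orders $K^Y_e$, uniformly computable from $Y$, such that $\ACAo$ proves $\pi(e)\leftrightarrow\forall Y\,\lnot\WO(K^Y_e)$. Define
\[
b\sqsubset^X a\quad\Longleftrightarrow\quad b\prec a\ \land\ \forall e\in X\ \forall Y\ (K^Y_e\text{ does not embed into }L_{b,a}).
\]
Choose $e$ such that $\ACAo$ proves $\pi(e)\leftrightarrow\forall a\,I_\sqsubset(\{e\},a)$, and put $X=\{e\}$.

It suffices to show that $\bT\vdash\pi(e)$. Indeed, $\pi(e)$ is then true. So every $K^Y_e$ is ill-founded and embeds into no well-order, and hence $\sqsubset^X$ coincides with $\prec$.

We reason in $\bT$. Suppose that $\pi(e)$ fails, and fix $Y_0$ such that $K=K^{Y_0}_e$ is a well-order.

\emph{Bounding the relation by a set.} By arithmetical recursion along $K$, simultaneously for all $b$ and $a$, map each element of $K$ to the least element of $L_{b,a}$ not yet used, for as long as there is one. Let $H$ code the resulting partial maps. For each pair $(b,a)$, one of the following happens.
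\begin{enumerate}
\item[(i)] The map is total, so it embeds $K$ into $L_{b,a}$.
\item[(ii)] It stops at a nonempty subset of $L_{b,a}$ with no least element.
\item[(iii)] It stops because $L_{b,a}$ is exhausted, so $L_{b,a}$ is isomorphic to an initial segment of $K$.
\end{enumerate}
Let $R$ be the set of pairs $(b,a)$ in case (iii). Each of them satisfies $b\prec a$, so $R$ is well-founded by $\WF(\prec)$. In cases (i) and (ii), every model containing $Y_0$ and $H$ refutes $b\sqsubset^X a$. Therefore
\begin{equation}\label{eq:R}
\text{if }Y_0,H\in N\text{ and }N\models b\sqsubset^X a,\text{ then }(b,a)\in R.
\end{equation}
Let $W$ be the Kleene--Brouwer ordering of the tree of finite $R$-descending sequences. Let $r(a)$ be the $W$-least sequence ending in $a$. Then $W$ is a well-order, and $(b,a)\in R$ implies $r(b)<_W r(a)$.

\emph{Building the models.} Let $Y$ be any set. Take a jump hierarchy along the well-order $\omega^{1+W}$, starting with $Y\oplus Y_0\oplus H\oplus W$. For each limit point $\xi$ of this order, let $N_\xi$ consist of the sets computable from some level below $\xi$. We can code $N_\xi$ as a model, arithmetically and uniformly in the hierarchy below $\xi$. Hence $N_{\xi'}\in N_\xi$ for limit points $\xi'<\xi$.

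We show by arithmetical transfinite induction on $\xi$ that $N_\xi\models I_\sqsubset(X,a)$ whenever the last summand of $\xi$ is $\omega^{r(a)}$. Suppose that $N_\xi\models b\sqsubset^X a$, and let $Z\in N_\xi$ be computable from the level $\zeta<\xi$. By \eqref{eq:R} we have $r(b)<_W r(a)$, so $\xi'=\zeta+\omega^{r(b)}$ is less than $\xi$. The model $N_{\xi'}$ belongs to $N_\xi$ and contains $Z$. It satisfies $I_\sqsubset(X,b)$ by the induction hypothesis. By \eqref{eq:fix} in $N_\xi$, the induction is complete.

In particular, for every $b$ the model $N_{\omega^{r(b)}}$ contains $Y$ and satisfies $I_\sqsubset(X,b)$. Since $Y$ was arbitrary, \eqref{eq:fix} gives $\forall a\,I_\sqsubset(X,a)$. This is $\pi(e)$, contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem:dil}
$o(\bT)=D_{\bT}(\Omega)$.
\end{lemma}
\begin{proof}
Suppose that $\bT\vdash\WF(\prec)$, and let $L_{b,a}$ be as above. We use the tree from the proof of the Kunen--Martin theorem. For a linear order $W$, let $V(W)$ be the tree of finite approximations to a sequence $f$ together with embeddings $h_n:L_{f(n+1),f(n)}\to W$. A node of length $k+1$ specifies $f(0),\dots,f(k)$ and the values of $h_0,\dots,h_{k-1}$ on arguments below $k$.

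If $W$ is a well-order, then a path of $V(W)$ gives a $\prec$-descending sequence. So $\bT$ proves that $\WO(W)$ implies $\WO(\KB(V(W)))$. Now let $W$ have type $\Omega$, and fix an embedding of $L_{b,a}$ into $W$ for each pair $b\prec a$. This embeds the tree of finite $\prec$-descending sequences into $V(W)$. Hence every $\prec$-rank is at most the order type of $\KB(V(W))$, and $o(\bT)\leq D_{\bT}(\Omega)$.

Conversely, let $\Phi$ be as in the definition of $D_{\bT}$. Consider the arithmetical statement that $W$ is a linear order, $h$ embeds $W$ into $S$, and $R=\Phi(W,Z)$. Take a computable tree $A$ whose paths, provably in $\ACAo$, code exactly the tuples $(W,Z,h,R)$ satisfying this statement, together with Skolem functions.

Consider the pairs $(\sigma,d)$ such that $\sigma\in A$, all values of $h$ specified by $\sigma$ lie in $S_{\wf}$, and $d$ is a finite sequence that is $R$-descending according to $\sigma$. Order them by proper extension in both coordinates, as in Lemma \ref{lem:long}. This is a $\Pi^1_1$ relation $\prec$. A $\prec$-descending sequence gives an order $W$ that embeds into $S_{\wf}$, and is thus a well-order, together with a descending sequence in $\Phi(W,Z)$. So $\bT\vdash\WF(\prec)$.

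Given $W$ of type $\Omega$ and any $Z$, choose a path of $A$ that codes $W$, $Z$ and an isomorphism $h$ onto $S_{\wf}$. The induction from Lemma \ref{lem:long}, applied to initial segments of this path, shows that the rank of $(\emp,\emp)$ is at least the order type of $\Phi(W,Z)$.
\end{proof}

\begin{theorem}\label{thm:ordinal}
$h(\bT)=o(\bT)=D_{\bT}(\Omega)$.
\end{theorem}
\begin{proof}
Suppose that $\bT\vdash\Lt(\sQ)$. By Lemma \ref{lem:upper}, every $\sP\ll\sQ$ satisfies $|\sP|<o(\bT)$. Thus $|\sQ|\leq o(\bT)$, and $h(\bT)\leq o(\bT)$.

Suppose that $\bT\vdash\WF(\prec)$, and take $\sqsubset$ and $X$ from Lemma \ref{lem:slow}. Each problem $\IR_\sqsubset[X,a]$ is provable in $\bT$. By Lemma \ref{lem:iter}, its rank is at least the $\prec$-rank of $a$. So $o(\bT)\leq h(\bT)$. The second equality is Lemma \ref{lem:dil}.
\end{proof}

Pakhomov and Walsh \cite{PW2} computed $D_{\ATRo}(\alpha)$: it is the least ordinal $\Gamma_\beta$ greater than $\alpha$. Since $\Gamma_\Omega=\Omega$, we obtain the following.

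\begin{corollary}
The supremum of the ranks of the arithmetical problems provable in $\ATRo$ is $\Gamma_{\Omega+1}$.
\end{corollary}

\section{Iterated reflection and $\Pi^1_1$ comprehension}

In this section, we determine the axiomatic strength of iterated reflection. The following lemma is also the main tool of the next section. It says that reflection cannot be iterated along a relation into which the honest nodes map.

\begin{lemma}\label{lem:key}
Let $\chi(X)$ be a $\Pi^1_1$ formula and $\prec$ a $\Pi^1_1$ relation. The following is provable in $\ACAo$. Let $t:U^X\to\omega$ be computable from $X$. Suppose that every model containing $X$ satisfies:
\begin{quote}
if $\chi(X)$ holds and $\tau$ is an honest immediate successor of $\sigma$ in $U^X$, then $t(\tau)\prec^X t(\sigma)$.
\end{quote}
Then no model containing $X$ satisfies $\chi(X)\land I_\prec(X,t(\emp))$.
\end{lemma}
\begin{proof}
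For each rejected index $e$, a node $\sigma\in U^X$ supplies a finite sequence in $T^X_e$. A \emph{certificate} for $\sigma$ is a set that lists, for each such $e$, a path of $T^X_e$ extending this sequence. Call $\sigma$ \emph{sound} if it is honest and has a certificate. The empty node is sound.

Every sound node has a sound immediate successor. To see this, let $\langle e,n\rangle$ be the next position. If $n=0$, accept $e$ when $T^X_e$ has no path. Otherwise reject $e$ and add a path to the certificate. If $n>0$ and $e$ is rejected, follow the path in the certificate. If $n>0$ and $e$ is accepted, write $0$. This argument uses only $\ACAo$, so it holds in every model.

Call a model good if it contains $X$, and hence $t$, and satisfies
\[
\chi(X)\land\exists\sigma\,(\sigma\text{ is sound}\land I_\prec(X,t(\sigma))).
\]
Let $N$ be good, with witness $\sigma$. In $N$, choose a sound immediate successor $\tau$ of $\sigma$ and a certificate $Y$ for $\tau$. Then $N\models t(\tau)\prec^X t(\sigma)$. By \eqref{eq:fix}, $N$ contains a model $N'\ni X,Y$ satisfying $I_\prec(X,t(\tau))$. Both $\chi(X)$ and the honesty of $\tau$ persist downwards to $N'$, and $Y$ is still a certificate there. So $N'$ is good.

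By Lemma \ref{lem:inc}, there is no good model.
\end{proof}

\begin{definition}
Let $\chi(X)$ be a $\Pi^1_1$ formula. Identify nodes with numbers, leaving one number $\top$ unused. Put $b\prec^X_\chi a$ if $\chi(X)$ holds and either $b$ is an honest immediate successor of $a$ in $U^X$, or $b=\emp$ and $a=\top$.
\end{definition}

\begin{lemma}\label{lem:chi}
The following are provable in $\ACAo$.
\begin{enumerate}
\item $I_{\prec_\chi}(X,\top)$ implies $\lnot\chi(X)$.
\item If $\prec^X_\chi$ has a descending sequence, then $\chi(X)$ holds and there is an honest attempt for $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\chi(X)$ and $I_{\prec_\chi}(X,\top)$ both hold, then \eqref{eq:fix} gives a model containing $X$ that satisfies $I_{\prec_\chi}(X,\emp)$. It also satisfies $\chi(X)$, by downward persistence. This contradicts Lemma \ref{lem:key} with $t(\sigma)=\sigma$. For (2), take the union of the nodes in the descending sequence.
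\end{proof}

\begin{theorem}\label{thm:axiom}
Over $\ACAo$, the system $\PCA$ is equivalent to the scheme
\[
\forall X\,(\WF(\prec^X)\to\forall a\,I_\prec(X,a)),
\]
where $\prec$ ranges over the $\Pi^1_1$ relations.
\end{theorem}
\begin{proof}
Assume the scheme, and let $\chi(X)$ be a trivially true formula. By Lemma \ref{lem:chi}(1), $I_{\prec_\chi}(X,\top)$ fails, so $\prec^X_\chi$ has a descending sequence. Hence there is an honest attempt for $X$. By Lemma \ref{lem:nf}(1), this gives comprehension for all formulas that are $\Pi^1_1$ in $X$.

Conversely, assume $\PCA$ and $\WF(\prec^X)$. Let $Y$ be any set. By \cite[VII.2.10]{Sim}, there is a model $M\ni X,Y$ that is a $\beta$-model, so $\Sigma^1_1$ formulas are absolute for $M$. In particular $\prec^X$ is absolute for $M$.

Suppose that the set $\{a:M\not\models I_\prec(X,a)\}$ is nonempty, and let $a$ be $\prec^X$-minimal in it. Let $b\prec^X a$ and $Z\in M$. The $\Sigma^1_1$ statement ``some model containing $X$ and $Z$ satisfies $I_\prec(X,b)$'' is true, with $M$ itself as a witness. So it holds in $M$. By \eqref{eq:fix}, $M\models I_\prec(X,a)$, which is a contradiction.

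Thus every set $Y$ lies in a model satisfying $\forall b\,I_\prec(X,b)$, and \eqref{eq:fix} gives $\forall a\,I_\prec(X,a)$.
\end{proof}

We now replace the scheme by a rule, as in the autonomous progressions of Feferman and Sch\"utte. All axioms added in this way are $\Pi^1_2$.

\begin{definition}
Put $\bA_0=\ACAo$. Let $\bA_{n+1}$ be $\bA_n$ together with the sentences $\forall X\forall a\,I_\prec(X,a)$, for all $\Pi^1_1$ relations $\prec$ such that $\bA_n\vdash\forall X\,\WF(\prec^X)$.
\end{definition}

\begin{theorem}\label{thm:rule}
A $\Pi^1_2$ sentence is provable in $\PCA$ if and only if it is provable in some $\bA_n$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:axiom} and induction on $n$, the system $\PCA$ proves each $\bA_n$.

Suppose that $\PCA$ proves $\forall X\,\lnot\chi_0(X)$, where $\chi_0$ is $\Pi^1_1$. Define $\Pi^1_1$ formulas $\chi_k$ by letting $\chi_{k+1}(Z)$ say that $Z=X\oplus g$, where $\chi_k(X)$ holds and $g$ is an honest attempt for $X$.

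We first show that $\ACAo\vdash\forall Z\,\lnot\chi_k(Z)$ for some $k$. This is a standard compactness argument; compare \cite{SY2}. If there is no such $k$, then some structure satisfying $\ACAo$ has sets $Z_0$ and $Z_{k+1}=Z_k\oplus g_k$, for standard $k$, such that $\chi_0(Z_0)$ holds and each $g_k$ is an honest attempt for $Z_k$. Keep the first-order part, and keep only the sets arithmetically definable from some $Z_k$. The new structure satisfies $\ACAo$ and $\chi_0(Z_0)$, and each $g_k$ is still an honest attempt in it. Every $\Pi^1_1$ formula with parameters in this structure is equivalent to one whose only set parameter is some $Z_k$. So the structure satisfies $\PCA$, which is a contradiction.

Now suppose that $\bA_n\vdash\forall Z\,\lnot\chi_{j+1}(Z)$. By Lemma \ref{lem:chi}(2), $\bA_n$ proves $\forall X\,\WF(\prec^X_{\chi_j})$. Hence $\bA_{n+1}$ proves $\forall X\,I_{\prec_{\chi_j}}(X,\top)$, and by Lemma \ref{lem:chi}(1) it proves $\forall X\,\lnot\chi_j(X)$. After $k$ such steps, $\bA_k\vdash\forall X\,\lnot\chi_0(X)$.
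\end{proof}

\section{Relativized leftmost path principle}

The relations in the last proof were made to fit the sentence being proved. In this section, we iterate along standard ordinal notations and show that the result is the hierarchy of leftmost path principles. Let $k\geq1$.

\begin{problem}{$\Delta^0_k\LPP$}
\item[\sf Input] A tree $T$ and a path $f$ of $T$.
\item[\sf Output] A path $p$ of $T$ such that no $\Delta^0_k(T\oplus f\oplus p)$ path of $T$ is lexicographically smaller than $p$.
\end{problem}

A model $M$ is a \emph{$\Delta^0_k\beta$-model} if every $\Pi^0_2$ formula with parameters in $M$ that is satisfied by a $\Delta^0_k(M)$ set is satisfied by a set in $M$.

\begin{lemma}[{\cite[Section 6]{SY}, after \cite[Theorem 4.3]{Tow}}]\label{lem:beta}
The problem of finding a $\Delta^0_k\beta$-model that contains a given set, with an index for that set, is Weihrauch reducible to $\Delta^0_k\LPP$.
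\end{lemma}

For a linear order $L$, let $\omega^L$ be the set of formal sums $\omega^{l_0}+\dots+\omega^{l_{j-1}}$ with $l_0\geq\dots\geq l_{j-1}$, ordered lexicographically.

\begin{definition}
Let $E^X_0$ be $S^X$ with a new greatest element $\infty$, and put $E^X_{n+1}=\omega^{E^X_n}$. The \emph{constants} of a term of $E^X_n$ are the elements of $S^X$ that occur in it. Put $b\prec^X_n a$ if $b<a$ in $E^X_n$ and all constants of $a$ and $b$ lie in $S^X_{\wf}$. We write $I_n$ and $\IR_n$ for $I_{\prec_n}$ and $\IR_{\prec_n}$.
\end{definition}

Each $\prec^X_n$ is a well-order, so $\IR_n$ is an arithmetical problem by Lemma \ref{lem:iter}. For computable $X$, the order types are
\[
\Omega+1,\quad\omega^{\Omega+1},\quad\omega^{\omega^{\Omega+1}},\quad\dots,
\]
with supremum $\varepsilon_{\Omega+1}$. For general $X$, the ordinal $\Omega$ is replaced by $\omega_1^X$.

\begin{lemma}\label{lem:easy}
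For every $n$ there is $k$ such that $\IR_n\leq_W\Delta^0_k\LPP$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:SY}(3) and \ref{lem:beta}, it suffices to show that for large $k$, every $\Delta^0_k\beta$-model $M$ satisfies $\forall X\forall a\,I_n(X,a)$. All arithmetical complexities below depend only on $n$, and we take $k$ greater than all of them.

Let $X\in M$, and suppose that $B=\{a:M\not\models I_n(X,a)\}$ is nonempty. This set is arithmetical in $M$. Let $S'$ be $S^X_{\wf}$ as computed in $M$. By \eqref{eq:fix}, every member of $B$ is a term with constants in $S'$.

Suppose that $B$ has no least element. Then it has a descending sequence that is arithmetical in $M$. From a descending sequence in an order $\omega^L$, two jumps compute a descending sequence among its exponents; see \cite{MM}. Applying this $n$ times, we get a descending sequence in $S'$. It yields a path, arithmetical in $M$, of some $T^X_e$ that has no path in $M$. This is impossible for large $k$.

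So $B$ has a least element $a$. Suppose that $M\models b\prec^X_n a$, and let $Y\in M$. The arithmetical condition ``$N$ is a model containing $X$ and $Y$ and satisfying $I_n(X,b)$'' holds of $N=M$. By Lemma \ref{lem:nf}(2) and the choice of $k$, it holds of some $N\in M$. Hence $M\models I_n(X,a)$, which is a contradiction.
\end{proof}

For the converse, we will apply Lemma \ref{lem:key}. This requires an assignment of terms to the nodes of $U^X$. We obtain it by trading Turing jumps for exponentiations, using the jump trees of Marcone and Montalb\'an \cite{MM}. We give the version that we need in full. Call a map from a tree to a linear order \emph{decreasing} if proper extensions receive strictly smaller values.

\begin{lemma}\label{lem:jump}
Let $U$ be an $X$-computable tree. There are an $X$-computable tree $U'$ and an $X$-computable bijection $J:U\to U'$ with the following properties, all uniformly.
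\begin{enumerate}
\item If $J(\rho)\subseteq J(\sigma)$, then $\rho\subseteq\sigma$. So each path $q$ of $U'$ determines a path $g$ of $U$. Moreover, $X\oplus q$ computes $(X\oplus g)'$.
\item From an $X$-computable decreasing map $u:U'\to L$, we can compute a decreasing map $t:U\to\omega^L$ such that every exponent of $t(\sigma)$ is $u(J(\rho))$ for some $\rho\subseteq\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\sigma\in U$, let $c_i(\sigma)$ be the halting time of the $i$-th machine with oracle $X\oplus\sigma$, if this time is at most $|\sigma|$. Otherwise let $c_i(\sigma)=0$. We assume that halting times are positive and bound the use. Put $s_0=0$ and
\[
s_{i+1}=\max(s_i+1,\,c_i(\sigma)).
\]
If $s_i<|\sigma|$, then $s_{i+1}\leq|\sigma|$. So there is a unique $j$ with $s_j=|\sigma|$. Let $\sigma_i$ be the initial segment of $\sigma$ of length $s_i$, and put $J(\sigma)=\langle\sigma_1,\dots,\sigma_j\rangle$.

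For $l<i\leq j$ we have $c_l(\sigma_i)=c_l(\sigma)$. Hence $J(\sigma_i)=\langle\sigma_1,\dots,\sigma_i\rangle$, and the range $U'$ of $J$ is a tree. If $\langle\sigma_1,\sigma_2,\dots\rangle$ is a path of $U'$ with union $g$, then the $i$-th machine halts with oracle $X\oplus g$ exactly when $c_i(\sigma_{i+1})>0$. This proves (1).

For (2), write $v(\sigma)=u(J(\sigma))$, and put
\[
t(\sigma)=\sum_{i<j,\ c_i(\sigma)=0}\omega^{v(\sigma_i)}\ +\ \omega^{v(\sigma)}\cdot2.
\]
Let $\tau$ be an immediate successor of $\sigma$.

Suppose first that $c_i(\tau)=c_i(\sigma)$ for all $i<j$. Then $J(\tau)=\langle\sigma_1,\dots,\sigma_j,\tau\rangle$, so $v(\tau)<v(\sigma)$. The final part $\omega^{v(\sigma)}\cdot2$ of $t(\sigma)$ is replaced by at most $\omega^{v(\sigma)}+\omega^{v(\tau)}\cdot2$. Thus $t(\tau)<t(\sigma)$.

Otherwise, let $i<j$ be least with $c_i(\tau)\neq c_i(\sigma)$. Then $c_i(\sigma)=0$ and $c_i(\tau)=|\tau|$. Hence $J(\tau)=\langle\sigma_1,\dots,\sigma_i,\tau\rangle$, and $v(\tau)<v(\sigma_i)$. The two terms have the same summands for indices below $i$. After these, $t(\sigma)$ continues with $\omega^{v(\sigma_i)}$, while $t(\tau)$ ends with $\omega^{v(\tau)}\cdot2$. Again $t(\tau)<t(\sigma)$.
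\end{proof}

\begin{lemma}\label{lem:hard}
For every $k$ there is $n$ such that $\Delta^0_k\LPP\leq_W\IR_n$.
\end{lemma}
\begin{proof}
Let $X=(T,f)$ be an input of $\Delta^0_k\LPP$. Take $e_0$ from Lemma \ref{lem:nf}(2) for the formula ``$Y$ is an output for $X$''. For a node or attempt $\sigma$, let $S_\sigma\subseteq S^X$ be the union of the summand $L^X_{e_0}$ and the summands $L^X_e$ with $e$ accepted by $\sigma$.

\medskip\noindent
\textbf{Claim 1.} There are $m\geq1$ and a Turing functional, both independent of $X$, such that for every attempt $g$ for $X$, honest or not, the functional computes a descending sequence in $S_g$ from $(X\oplus g)^{(m)}$.

\smallskip
If $(X\oplus g)^{(k)}$ computes a path of $T^X_e$ for some accepted $e$, then it computes a descending sequence in $S_g$. Suppose that it computes no such path.

Effectively in $\rho\in\omega^{<\omega}$, choose $e(\rho)$ such that the paths of $T^X_{e(\rho)}$ are the paths of $T$ extending $\rho$. Let $A$ be the set of $\rho$ such that $g$ rejects $e(\rho)$. By our supposition, every path of $T$ computable from $(X\oplus g)^{(k)}$ has all its initial segments in $A$. This applies to $f$, and to the path through $\rho$ that $g$ supplies for each $\rho\in A$. So $A$ is a nonempty subtree of $T$ without leaves. Its leftmost path $p$ is computable from $g$. Every $\Delta^0_k(X\oplus p)$ path of $T$ is a path of $A$, so $p$ is an output for $X$. Therefore a fixed finite jump of $X\oplus g$ computes a path of $T^X_{e_0}$, and hence a descending sequence in $S_g$.

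In both cases a fixed finite jump suffices. A fixed number of further jumps finds the least index of such a sequence, which makes the computation uniform. This proves Claim 1.

\medskip\noindent
\textbf{Claim 2.} There is $e_1$, independent of $X$, such that $T^X_{e_1}$ has no path and the following holds. Uniformly in $X$, we can compute a decreasing map $t:U^X\to E^X_{m+2}$ such that the constants of $t(\sigma)$ lie in $S_\sigma\cup L^X_{e_1}$.

\smallskip
Apply Lemma \ref{lem:jump} to $U^X$ repeatedly, $m$ times, and call the resulting tree $U^*$. Each node $\nu\in U^*$ corresponds to a node $\sigma\in U^X$, and we put $S_\nu=S_\sigma$. By Claim 1, there is a functional that takes $X$ and any path of $U^*$ to a descending sequence in the union of the sets $S_\nu$ along that path.

Run this functional for $|\nu|$ steps with oracle $X\oplus\nu$. Let $d(\nu)$ be the longest initial part of the result that is descending and lies in $S_\nu$. Then $d$ is monotone under extension, and its length is unbounded along every path of $U^*$. Let $\ell(\nu)$ be the last entry of $d(\nu)$, or $\infty$ if $d(\nu)$ is empty.

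Let $V$ be the tree of finite sequences of consecutive nodes of $U^*$ on which $d$ is constant. It has no path. By Lemma \ref{lem:nf}(3), it is included in a tree $T^X_{e_1}$ with no path. Let $w(\nu)\in L^X_{e_1}$ be the longest sequence in $V$ that ends in $\nu$.

When we pass from $\nu$ to an immediate successor, either $\ell$ decreases, or $\ell$ is unchanged and $w$ decreases. So
\[
u(\nu)=\omega^{\omega^{\infty}+\omega^{\ell(\nu)}}+\omega^{\omega^{w(\nu)}}
\]
is a decreasing map from $U^*$ to $E^X_2$, with constants in $S_\nu\cup L^X_{e_1}$. Applying Lemma \ref{lem:jump}(2) $m$ times gives $t$. This proves Claim 2.

\medskip
Put $n=m+2$, and let $\chi(X)$ say that $T^X_{e_0}$ has no path. Consider a model containing $X$ in which $\chi(X)$ holds and $\tau$ is an honest immediate successor of $\sigma$. The tree $T^X_{e_1}$ has no path in this model either. So the model believes that all constants of $t(\sigma)$ and $t(\tau)$ lie in $S^X_{\wf}$, and hence that $t(\tau)\prec^X_n t(\sigma)$. This is the hypothesis of Lemma \ref{lem:key}.

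The term $b=t(\emp)$ has the form $\omega^c\cdot2$. Since $\ell(\emp)=\infty$, its only constant lies in $L^X_{e_1}$. Put $a=\omega^c\cdot3$, so that $b\prec^X_n a$ is true. Apply $\IR_n$ to $X$, $Y=\varnothing$, $a$ and $b$. The output must be a model $M\ni X$ satisfying $I_n(X,t(\emp))$. By Lemma \ref{lem:key}, $\chi(X)$ fails in $M$. So $M$ contains an output of $\Delta^0_k\LPP$ for $X$, and we find one by Lemma \ref{lem:SY}(3).
\end{proof}

\begin{theorem}\label{thm:lpp}
A problem is Weihrauch reducible to some $\Delta^0_k\LPP$ if and only if it is Weihrauch reducible to some $\IR_n$. No single $\IR_n$ lies above all the $\Delta^0_k\LPP$.
\end{theorem}
\begin{proof}
The first statement follows from Lemmas \ref{lem:easy} and \ref{lem:hard}. The second follows from Lemma \ref{lem:easy}, because $\Delta^0_{k+2}\LPP\not\leq_W\Delta^0_k\LPP$ by \cite[Section 6]{SY}.
\end{proof}

\section{Questions}

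Theorem \ref{thm:ordinal} gives the supremum of the ranks over a theory. It does not give the rank of an individual problem.

\begin{question}
What are the ranks of $\ATR_2$ and $\ATR_2^{\rfn}$?
\end{question}

Theorem \ref{thm:lpp} interleaves two hierarchies, and we have not tried to match their levels.

\begin{question}
Is each $\Delta^0_k\LPP$ Weihrauch equivalent to the iterate of reflection along some initial segment of the standard notations for $\varepsilon_{\Omega+1}$?
\end{question}

\begin{question}
Which standard notations above $\varepsilon_{\Omega+1}$ correspond in the same way to the theories $\bA_n$, and hence to the $\Pi^1_2$ theorems of $\PCA$?
\end{question}

\end{document}
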